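\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ul}{\mathrm{ul}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{\bf Analyticity as the exact condition for the macroscopic limit in a BGK model of body-attitude coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns the ordered phase of the BGK model of body-attitude coordination of Degond, Diez, Frouvelle and Merino-Aceituno, whose macroscopic limit has so far been formal. We first prove the limit for analytic data in three space dimensions. The limit system has no pressure term, and its density waves travel faster than the agents. The main result is a converse. For a planar flock with a smooth density profile, the kinetic densities converge uniformly on some time interval if and only if the profile is real analytic. Every non-analytic profile, with no perturbation added, changes by an amount of order one along a sequence of Knudsen numbers and times tending to zero, although the limit equation has a smooth solution. The proof rests on Carleman estimates with a Fourier weight fitted to the datum.
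\end{abstract}

\tableofcontents

\section{Introduction}

Body-attitude models describe self-propelled agents which carry a frame $A\in SO_3(\R)$, move with velocity $Ae_1$ and adjust their frame to those of their neighbours. They were introduced in \cite{DFM} as an extension of the continuum Vicsek model \cite{DM}. We consider the BGK version proposed in \cite{DDFM}. In macroscopic variables, with $x\in\T^3$ and $\T=\R/2\pi\mathbb Z$, it reads
\begin{equation}\label{bgk}
\partial_tf^\e+Ae_1\cdot\nabla_xf^\e=\frac1\e Q(f^\e),\qquad Q(f)=\rho_fM_{J_f}-f .
\end{equation}
Here $\rho_f=\int f\,dA$ and $J_f=\int fA\,dA$ for the normalised Haar measure, and $M_J$ is the probability density proportional to $e^{J\cdot A}$, where $J\cdot A=\frac12\Tr(J^TA)$.

The homogeneous equation $\dot f=Q(f)$ is analysed in \cite{DDFM}. Above a density $\rho^*$ it has the stable ordered equilibria
\[\mathscr E=\{\rho M_{\alpha(\rho)\Lambda}:\ \rho>\rho^*,\ \Lambda\in SO_3(\R)\},\]
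with a function $\alpha$ recalled in Section \ref{secequilibria}. Their basin of attraction $\mathscr U\subset L^2(SO_3(\R);\R)$ contains every distribution with $\rho_f>6$ and $\det J_f>0$ \cite[Theorem 7 and Section 5.3]{DDFM}. Under the assumption that $f^\e$ converges to a field of such equilibria, the same paper derives the Self-Organised Hydrodynamics for Body-attitude coordination (SOHB). It leaves open whether this convergence takes place, and whether the system is hyperbolic.

For normalised models, which have no phase transition, the SOHB system is hyperbolic \cite{DFMT}, and macroscopic limits have been justified by Hilbert expansions \cite{JXZ,GL}. We know of no rigorous limit in the ordered phase of a non-normalised model. In the Vicsek case with Fokker--Planck noise, Degond, Frouvelle and Liu \cite{DFL} found a formal limit which is not hyperbolic and asked how to deal with it. The available stability theorems concern the homogeneous problem \cite{DDFM,Fr}, large Knudsen numbers \cite{MSW} or the disordered state \cite{BF}. A long-wave instability of flocks near the transition is known in physics \cite{BDG}.

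We prove two theorems. In both, $|\cdot|$ is the norm of $L^2(SO_3(\R))$.

\begin{theorem}[Convergence for analytic data]\label{thm1}
Let $f^0:\T^3\to\mathscr U$ be real analytic. There are $T,C,c>0$ such that, for $0<\e\le1$, the solution of \eqref{bgk} with datum $f^0$ exists on $[0,T]$ and satisfies
\[\big|f^\e-\rho M_{\alpha(\rho)\Lambda}\big|(t,x)\le C(\e+e^{-ct/\e}).\]
The pair $(\rho,\Lambda)$ is analytic in $x$, starts from the equilibrium to which $f^0(x)$ relaxes, and solves
\begin{equation}\label{sohb}
\begin{aligned}
&\partial_t\rho+\nabla_x\cdot(\alpha(\rho)\Lambda e_1)=0,\\
&\partial_t\Lambda+\tilde c_2(\Lambda e_1\cdot\nabla_x)\Lambda+c_4\big[\Lambda e_1\times\mathbf r_x(\Lambda)+\delta_x(\Lambda)\Lambda e_1\big]_\times\Lambda=0 .
\end{aligned}
\end{equation}
The term $e^{-ct/\e}$ can be omitted if $f^0$ takes its values in $\mathscr E$.
\end{theorem}

The coefficients and operators in \eqref{sohb} are those of \cite{DDFM} (see Section \ref{secsohb}). The pressure term which appears there is in fact zero.

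The second theorem is the main result. Write $F(\rho)=\rho M_{\alpha(\rho)I_3}$. We call \emph{planar flock} a datum $f^0=F(\rho^0(x_1))$, whose density varies along the direction of motion. For such data, \eqref{sohb} reduces to
\begin{equation}\label{scl}
\partial_t\rho+\partial_{x_1}\alpha(\rho)=0 .
\end{equation}

\begin{theorem}[Necessity of analyticity]\label{thm2}
Let $\rho^0\in C^\infty(\T)$ with $\rho^0>\rho^*$, and let $f^\e$ solve \eqref{bgk} with datum $F(\rho^0(x_1))$. The following assertions are equivalent.
\begin{enumerate}[(1)]
\item The function $\rho^0$ is real analytic.
\item For some $T>0$ and all small $\e$, the solution exists on $[0,T]$ and $|f^\e-F(\rho)|\le C\e$, where $\rho$ is the classical solution of \eqref{scl}.
\item For some $T>0$ and all small $\e$, the solution exists on $[0,T]$, and $\rho_{f^\e}$ converges uniformly on $[0,T]\times\T$ as $\e\to0$.
\end{enumerate}
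More precisely, if $\rho^0$ is not analytic, there are $\eta>0$, $\e_n\to0$ and $t_n\to0$ such that
\begin{equation}\label{departure}
\sup_x\big|\rho_{f^{\e_n}}(t_n,x)-\rho^0(x)\big|\ge\eta .
\end{equation}
\end{theorem}

Analyticity is a classical sufficient condition in singular limits, going back to Nishida \cite{Ni} for the Boltzmann equation. The usual negative results near unstable states \cite{Gr,HH} add an $\e$-dependent perturbation to the datum, and so do not decide what a given datum does. Analyticity is known to be necessary for solving certain Cauchy problems of elliptic type \cite{Le,Me}. Here, however, both \eqref{bgk} and \eqref{scl} are locally well posed in Sobolev spaces. We are not aware of an earlier characterisation like Theorem \ref{thm2} for a nonlinear hydrodynamic limit.

The mechanism is the inequality $\alpha'>1$, which we prove at every density. It violates Whitham's subcharacteristic condition \cite{Liu,CLL}, and makes some modes of frequency $k\sim1/\e$ grow like $e^{ct/\e}$. For a linear equation the theorem would follow at once. In the nonlinear equation, the other modes generate terms at frequency $k$ which may have the same exponential size as $\hat\rho^0(k)$, and which could cancel it. No exponential loss is therefore affordable. We fit a submultiplicative weight to the Fourier coefficients of $\rho^0$, with contact at one frequency, and choose $\e$ so that this frequency is unstable. Carleman estimates propagate the weighted norm without loss. The nonlinear terms are then smaller than the contact coefficient by a factor $\e^{1/3}$, so the instability is excited. A convexity argument shows that it grows to order one.

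Section \ref{secequilibria} studies the ordered equilibria and derives \eqref{sohb}. Theorem \ref{thm1} is proved in Section \ref{secanalytic}. Section \ref{seclinear} contains the linear theory of planar flocks, and Theorem \ref{thm2} is proved in Section \ref{secnecessity}. Three technical lemmas are proved in the appendices.

\medskip
\noindent\textbf{Notations.}
\begin{enumerate}[$\bullet$]
\item $H=L^2(SO_3(\R);\C)$. Its norm, and that of operators on it, is $|\cdot|$.
\item For functions of $x\in\T$, $\|\cdot\|$ is the $L^2$ norm for the normalised measure, $\hat u(k)$ are the Fourier coefficients and $D=-i\partial_x$. Subscripts $t,x$ denote derivatives.
\item For functions of $x\in\R$, $\|u\|_\ul=\sup_{x_0}\|u\|_{L^2(x_0,x_0+1)}$.
\item A \emph{cut-off} $\chi$ is a smooth even function with values in $[0,1]$. On $\T$ it acts as $\chi(\e D)$.
\end{enumerate}

\section{The ordered equilibria and the SOHB model}\label{secequilibria}

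This section collects the properties of $\mathscr E$ which are used later. The map $Q+\mathrm{id}$ is a holomorphic function of $(\rho_f,J_f)$ near real values, and the transport operator generates a unitary group. Hence \eqref{bgk} has a unique local solution for real data in $H^2(\T^3;H)$. It persists, with the regularity of its datum, as long as $\sup_x|f|$ is bounded.

Let $\{\cdot\}$ be the mean on $[0,\pi]$ for the density proportional to $\sin^2(\theta/2)e^{\alpha\cos\theta}$. Under $M_{\alpha I_3}$, this is the law of the rotation angle, and the axis $\mathbf n$ is uniform and independent of it. We use the following facts from \cite[Lemma 4.1, Proposition 4.4 and its proof]{DDFM}:
\[\int AM_{\alpha\Lambda}\,dA=c_1(\alpha)\Lambda,\qquad c_1=\tfrac13\{1+2\cos\theta\},\qquad R(\alpha):=\frac{\alpha}{c_1(\alpha)}=\frac3{\{\sin^2\theta\}} .\]
Moreover $R(0)=6$, and $R$ has a single critical point $\alpha^*>0$, which is its minimum. By definition $\rho^*=R(\alpha^*)$, and $\alpha(\rho)$ is the inverse of $R$ on $(\alpha^*,\infty)$.

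\subsection{The linearised operator}

\begin{lemma}\label{lemkappa}
Let $\kappa_1=Rc_1'$ and $\kappa_2=\frac R{15}\{(1-\cos\theta)^2\}$. For $\alpha>\alpha^*$,
\[0<R'<1,\qquad0<\kappa_2<\kappa_1<1,\qquad\kappa_2'<0 .\]
In particular $\alpha'(\rho)>1$ for every $\rho>\rho^*$.
\end{lemma}

\begin{proof}
Put $q=R-\alpha=R(1-c_1)$. We have $\{\cos\theta\}=(3c_1-1)/2$ and $\{\sin^2\theta\}=3/R$, and $c_1'>0$ is $2/3$ times the variance of $\cos\theta$. This gives
\[\kappa_1=\tfrac12(1+3c_1)q-2,\qquad\kappa_2=\tfrac15(q-1),\qquad R'=\frac{1-\kappa_1}{c_1}.\]
Therefore, for $\alpha>0$,
\[q'=-\frac{1+3c_1}{2c_1}(q-\bar q),\qquad\bar q:=\frac{2(3-c_1)}{1+3c_1}.\]
Since $\bar q'<0$, the function $q-\bar q$ has a positive derivative wherever it is nonpositive. If it were nonpositive at some $\alpha_0>0$, it would be negative and increasing on $(0,\alpha_0)$. This contradicts $q(0)=\bar q(0)=6$. Thus $q>\bar q$ and $q'<0$, which gives $R'<1$ and $\kappa_2'<0$. Also
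\[\kappa_1-\kappa_2=\tfrac3{10}\big((1+5c_1)q-6\big)>\tfrac3{10}\big((1+5c_1)\bar q-6\big)=\frac{3c_1(1-c_1)}{1+3c_1}>0 .\]
Finally $R'>0$ on $(\alpha^*,\infty)$, which means $\kappa_1<1$.
\end{proof}

\begin{lemma}\label{lemlin}
Let $\rho>\rho^*$, $M=M_{\alpha(\rho)I_3}$ and $\LL_\rho=Q'(F(\rho))$. On functions of zero mass, $\LL_\rho$ is self-adjoint in $L^2(dA/M)$. It multiplies $M\,E\cdot(A-c_1I_3)$ by $\kappa_1-1$, $\kappa_2-1$ or $0$ when the matrix $E$ is respectively scalar, trace-free symmetric or skew-symmetric. It equals $-1$ on the orthogonal complement of these functions.

Consequently, at $g_0=\rho M_{\alpha(\rho)\Lambda}$, zero is a semisimple eigenvalue of $Q'(g_0)$ and the rest of the spectrum is negative. The kernel is the complexified tangent space of $\mathscr E$, and the range is
\begin{equation}\label{range}
\{g:\ \rho_g=0,\ \Lambda^TJ_g\ \text{is symmetric}\}.
\end{equation}
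\end{lemma}

\begin{proof}
We have $\LL_\rho g=M\big(\rho_g+\rho J_g\cdot(A-c_1I_3)\big)-g$, and $J_g=\int g(A-c_1I_3)\,dA$ when $\rho_g=0$. So we must diagonalise $\rho$ times the covariance of $A$ under $M$. This symmetric map commutes with conjugation by rotations, hence is a scalar on each of the three spaces of matrices.

Differentiating $\int AM_{\alpha\Lambda}\,dA=c_1\Lambda$ in $\alpha$ and in $\Lambda$ gives the values $\kappa_1$ and $1$. For $E=\diag(1,-1,0)$ we have $E\cdot E=1$ and $E\cdot A=\frac12(1-\cos\theta)(n_1^2-n_2^2)$. The mean of $(n_1^2-n_2^2)^2$ is $4/15$, so the remaining value is $\kappa_2$. The last assertions follow from $\LL_\rho F'(\rho)=0$, from $\rho_{F'(\rho)}=1$ and from left invariance.
\end{proof}

\subsection{The macroscopic equations}\label{secsohb}

As in \cite{DDFM}, $[\mathbf b]_\times$ is the matrix of the cross product by $\mathbf b$. If $\Lambda(x)=\exp([\mathbf b(x)]_\times)\Lambda(x_0)$ with $\mathbf b(x_0)=0$, then $\delta_x(\Lambda)$ and $\mathbf r_x(\Lambda)$ at $x_0$ are the divergence and the curl of $\mathbf b$. The coefficients are
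\[\tilde c_2=\frac{\{(2+3\cos\theta)\sin^2\theta\}}{5\{\sin^2\theta\}},\qquad c_4=\frac{\{(1-\cos\theta)\sin^2\theta\}}{5\{\sin^2\theta\}}.\]

\begin{proposition}\label{propsohb}
Let $\bar f=\rho M_{\alpha(\rho)\Lambda}$ be a $C^1$ field with values in $\mathscr E$. If $(\partial_t+Ae_1\cdot\nabla_x)\bar f$ belongs everywhere to the space \eqref{range}, then \eqref{sohb} holds.
\end{proposition}

\begin{proof}
The zero mass condition is the first equation. The symmetry condition reads
\[\int(P\cdot\Lambda^TA)\,(\partial_t+Ae_1\cdot\nabla_x)\bar f\,dA=0\qquad\text{for all skew-symmetric }P.\]
The terms containing derivatives of $\Lambda$ are the terms $X_2$ and $X_4$ of \cite[Section 6.2.2]{DDFM}. As computed there, they give the second line of \eqref{sohb} up to an invertible factor.

We show that the derivatives of $\rho$ do not contribute. The derivative of $M_{\alpha\Lambda}(Ae^{sP})$ at $s=0$ is $-\alpha(P\cdot\Lambda^TA)M_{\alpha\Lambda}$. The invariance of the Haar measure therefore gives
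\[\int(P\cdot\Lambda^TA)\bar f\,dA=0,\qquad\int(P\cdot\Lambda^TA)Ae_1\,\bar f\,dA=\frac\rho\alpha\int APe_1M_{\alpha\Lambda}\,dA=\Lambda Pe_1 .\]
Neither expression depends on $\rho$.
\end{proof}

\begin{rem}
In the arXiv version of \cite{DDFM}, the pressure coefficient $\tilde c_3$ is nonzero because the minus sign in front of $\frac32c_1$ in the term $Y$ is lost in $Y_2$. The system \eqref{sohb} is not hyperbolic at any density. Indeed, linearise it at $\Lambda=I_3$, with fields depending only on $x_2$ and a rotation of angle $b$ around $e_3$. This gives the Jordan block $\partial_tb=0$, $\partial_t\rho+\alpha\,\partial_{x_2}b=0$.
\end{rem}

\section{Macroscopic limit for analytic data}\label{secanalytic}

We prove Theorem \ref{thm1} by a Cauchy--Kovalevskaya argument, in the form given by Caflisch \cite{Ca}. The stiff term is removed by means of the flow $\Phi_t$ of $\dot g=Q(g)$.

\begin{lemma}\label{lemflow}
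Every point of $\mathscr U$ has a neighbourhood in $H$ on which the maps $\Phi_t$, $t\ge0$, are holomorphic, uniformly bounded, and satisfy $|\Phi_t-\Phi_\infty|\le Ce^{-ct}$ for some map $\Phi_\infty$. The real points of this neighbourhood belong to $\mathscr U$. For $g_0\in\mathscr E$, $\Phi_\infty'(g_0)$ is the projection onto the kernel of $Q'(g_0)$ along its range.
\end{lemma}

\begin{proof}
Near $g_0\in\mathscr E$, use the holomorphic coordinates $g=g_1+g_2$, with $g_1$ in the complexification of $\mathscr E$ and $g_2$ in the range of $Q'(g_0)$. Since $Q=0$ when $g_2=0$, the equation becomes
\[\dot g_1=O(|g_2|),\qquad\dot g_2=Q'(g_0)g_2+O(|g-g_0|\,|g_2|).\]
By Lemma \ref{lemlin}, for data close to $g_0$, the part $g_2$ decays exponentially and $g_1$ moves by $O(|g_2(0)|)$. This proves the claim near $\mathscr E$. Any other point of $\mathscr U$ has a neighbourhood which enters this region in finite time. Finally $\Phi_t'(g_0)=e^{tQ'(g_0)}$.
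\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm1})]
The set $\{\Phi_t(f^0(x)):0\le t\le\infty,\ x\in\T^3\}$ is compact in $\mathscr U$. The estimates of Lemma \ref{lemflow} thus hold on its $3\delta$-neighbourhood for some $\delta>0$. By Cauchy's inequalities, they hold for the derivatives of $\Phi_t$ on its $2\delta$-neighbourhood. Choose $r$ so that $f^0$ extends to $|\mathrm{Im}\,x|<2r$ with all $\Phi_t(f^0(x))$ in the $\delta$-neighbourhood.

Differentiating $\Phi_{(t-s)/\e}(f(s))$ in $s$ turns \eqref{bgk} into
\begin{equation}\label{volterra}
f(t)=\Phi_{t/\e}(f^0)-\int_0^t\Phi'_{(t-s)/\e}(f(s))\,[Ae_1\cdot\nabla_xf(s)]\,ds .
\end{equation}
Conversely, \eqref{volterra} implies \eqref{bgk}: at fixed $x$, with $Ae_1\cdot\nabla_xf$ regarded as a given source, each equation has a unique solution. We also allow $\e=0$ in \eqref{volterra}, reading $\Phi_\infty$ for both flows.

Let $u=f-\Phi_{t/\e}(f^0)$ and $d=r-|\mathrm{Im}\,x|-\gamma t$. We look for $u$ continuous on $\{d>0,\ t\ge0\}$ and holomorphic in $x$, in the ball of radius $\delta$ for the norm $\sup(|u|+d^{1/2}|\nabla_xu|)$. On this ball, the integrand of \eqref{volterra} and its Lipschitz constant with respect to $u$ are at most $Cd^{-1/2}$. By Cauchy's inequality, the same holds for its gradient with $Cd^{-3/2}$. Integration in time gives the bounds $C/\gamma$ and $Cd^{-1/2}/\gamma$. For large $\gamma$, we obtain a contraction of ratio $1/2$, uniformly in $\e\in[0,1]$. Let $u^\e$ be its fixed point, and $\bar f=\Phi_\infty(f^0)+u^0$.

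Now replace $r$ by $r/2$, so that $\bar f$ has bounded derivatives in $x$. Evaluated at $u^0$, the integrands for $\e$ and for $0$ differ by $O(e^{-c(t-s)/\e}+e^{-cs/\e})$, and so do their gradients. The contraction property gives $u^\e-u^0=O(\e)$. This is the required estimate, with $T=r/(4\gamma)$.

By \eqref{bgk}, $\int_0^tQ(f^\e)\,ds=O(\e)$, so $Q(\bar f)=0$. For real $x$ we have $\bar f\in\mathscr U$, hence $\bar f\in\mathscr E$. Lastly $\partial_t\bar f=-\Phi_\infty'(\bar f)[Ae_1\cdot\nabla_x\bar f]$, so Proposition \ref{propsohb} applies.
\end{proof}

\section{Linear theory of planar flocks}\label{seclinear}

From now on $x=x_1\in\T$ and $v=e_1\cdot Ae_1$. Under the Haar measure, $v$ is uniform on $[-1,1]$. Let $H_0\subset H$ consist of the functions invariant under $A\mapsto PAP^T$ for all orthogonal $P$ fixing $e_1$. It is preserved by $Q$ and by multiplication by $v$, and its elements have fluxes of the form $\diag(a,b,b)$. A planar flock evolves in $H_0$ according to
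\begin{equation}\label{planar}
f_t+vf_x=\e^{-1}Q(f).
\end{equation}
All operators now act on $H_0$. We fix a compact interval $I\subset(\rho^*,\infty)$ and set $L(\rho,\xi)=\LL_\rho-i\xi v$.

\subsection{The spectrum}

The operator $\KK=\LL_\rho+1$ has rank three. By Lemma \ref{lemlin}, its eigenvalues on its range are $1>\kappa_1>\kappa_2$. In the half-plane $\re\lambda>-1$, the spectrum of $L$ consists of isolated eigenvalues. Their algebraic multiplicities are their orders as zeros of $\det(1-\KK(1+\lambda+i\xi v)^{-1})$ \cite[Section IV.6]{Ka}.

\begin{proposition}\label{propspec}
There are $c,C,\xi_1>0$ and $\Xi\ge10\xi_1$ such that the following holds for $\rho\in I$.
\begin{enumerate}[(i)]
\item On functions of zero mass, $\LL_\rho\le-c$ in $L^2(dA/F(\rho))$.
\item For $|\xi|\le10\xi_1$, $L$ has a simple eigenvalue $\lambda$ with $\re\lambda\ge c\xi^2$. Its spectral projection $\Pi$ satisfies $|\Pi|\le C$, $|\Pi F'(\rho)|\ge c$ and $|e^{tL}(1-\Pi)|\le Ce^{-ct}$.
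\item For $|\xi|\ge\Xi$, $|e^{tL}|\le Ce^{-t/2}$.
\item For fixed $\rho$, every open interval of $(0,\infty)$ contains a segment $[\ell_-,\ell_+]$, $\ell_-<\ell_+$, such that for all $\xi$ the eigenvalues of $L(\rho,\xi)$ with real part in this segment are simple.
\end{enumerate}
\end{proposition}

Here and below, simple means algebraically simple.

\begin{proof}
(i) This follows from Lemmas \ref{lemkappa} and \ref{lemlin}, since fluxes in $H_0$ are symmetric.

(ii) We perturb the simple eigenvalue $0$ of $\LL_\rho$. The eigenvector of mass one is $F'+i\xi g+O(\xi^2)$, where $\rho_g=0$ and $\LL_\rho g=(v-\alpha')F'$. Hence $\lambda=-i\alpha'\xi+\xi^2\int vg\,dA+O(\xi^3)$, and it suffices to prove $\int vg\,dA>0$.

Write $v=v_1+v_2$ with $v_1=\frac13\Tr A$. The function $v_2$ has zero mean on each conjugacy class, while $v_1$ and $F'$ are constant on each class. Lemma \ref{lemlin} then gives
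\[\int vg\,dA=\frac1{1-\kappa_1}\int(v_1-c_1)(\alpha'-v_1)F'\,dA-\frac1{1-\kappa_2}\int v_2^2F'\,dA .\]
We have $F'=\frac32\alpha'(v_1-a)F$ for a constant $a$, and $\int(\alpha'-v_1)F'\,dA=0$. The first integral therefore equals $\frac32\alpha'\int(v_1-a)^2(\alpha'-v_1)F\,dA$, which is positive because $\alpha'>1\ge v_1$. The second is the derivative in $\rho$ of $\int v_2^2F\,dA=\frac43\kappa_2$, which is negative.

(iii) Let $k(s)$ be the norm of $\KK e^{-isv}$ on the range of $\KK$. By the Riemann--Lebesgue lemma, $k(s)\to0$ as $|s|\to\infty$, uniformly in $\rho\in I$. Duhamel's formula shows that $n(t)=|\KK e^{t(L+1)}|$ satisfies
\[n(t)\le C+\int_0^tk((t-s)\xi)\,n(s)\,ds .\]
For large $|\xi|$ we have $\int_0^\infty e^{-s/2}k(s\xi)\,ds\le\frac12$, so $n(t)\le2Ce^{t/2}$. A second use of Duhamel's formula gives the claim.

(iv) Let $p(\zeta,w)$ be the characteristic polynomial, in $\zeta$, of $\KK(w+v)^{-1}$ on the range of $\KK$. It is a monic cubic with coefficients holomorphic in $w\in\C\setminus[-1,1]$. A multiple eigenvalue with $\re\lambda>0$ requires $\xi\ne0$ and $p=\partial_wp=0$ at $\zeta=i\xi$, $w=(1+\lambda)/(i\xi)$.

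For large $w$, the roots of $p$ are $\kappa/w+O(w^{-2})$ with $\kappa\in\{1,\kappa_1,\kappa_2\}$. They are distinct and have nonzero derivatives. The product of the values of $\partial_wp$ at the three roots is thus a holomorphic function of $w$ which is not identically zero. So only countably many pairs $(\xi,\lambda)$ correspond to multiple eigenvalues with $\re\lambda>0$. By (iii), those with $\re\lambda\ge\ell>0$ form a compact set. Their real parts form a closed countable set, which is nowhere dense.
\end{proof}

\subsection{Weighted norms and wave packets}

Let $\psi\ge0$ be even, Lipschitz and subadditive, with $\psi(0)=0$ and $\psi'$ Lipschitz on $(0,\infty)$. For $0\le\phi\le1$, put
\[W(k)=e^{\phi\,\psi(\e k)/\e},\qquad\|u\|_{W,s}^2=\sum_k(1+k^2)^sW(k)^2|\hat u(k)|^2 .\]
We also write $W$ for the Fourier multiplier. If $V$ is an operator-valued function of $x$, we set $V^W=WVW^{-1}$.

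Fix a real function $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi^2=1$. The wave packet transform (compare \cite{CF})
\[\TT u(y,\xi)=\e^{-1/4}\sum_m\varphi\Big(\frac{\e m-\xi}{\sqrt\e}\Big)\hat u(m)e^{imy}\]
is an isometry from $L^2(\T)$ into $L^2(\T\times\R)$, whose norm is again written $\|\cdot\|$.

\begin{lemma}\label{lemcalc}
The following estimates are uniform in $\phi$ and in small $\e$.
\begin{enumerate}[(i)]
\item We have
\[\|Vu\|_{W,0}\le C\min\big(\|V\|_{W,1}\|u\|_{W,0},\ \|V\|_{W,0}\|u\|_{W,1}\big),\qquad\|(V^W-V)u\|\le C\phi\|V\|_{W,2}\|u\| .\]
For a Lipschitz cut-off $\chi$, the first bound holds for $[\chi,V]u$ with $\e V_x$ in place of $V$ on the right. If $\chi$ has compact support, then
\[\|\partial_x[\chi,V]u\|_{W,0}+\|[\chi,V]u_x\|_{W,0}\le C\|V\|_{W,2}\|u\|_{W,0}.\]
\item Let $\Psi$ be holomorphic near a compact set of $\C^n$, with values in a Banach space. Let $u$ take its values in this set, with $\|u\|_{W,2}\le B$. If $\phi$ is small enough, depending on $B$, then $\|\Psi(u)\|_{W,2}\le C(B)$.
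\item If $b$ is Lipschitz, then $\|\TT b(\e D)u-b(\xi)\TT u\|\le C\sqrt\e\|u\|$. Suppose that $\phi=0$, or that $|\e k|$ is bounded below by a fixed positive number on the spectrum of $u$. Then
\[\|\TT V^Wu-\widetilde V\,\TT u\|\le C\sqrt\e\|V\|_{W,2}\|u\|,\qquad\widetilde V(y,\xi):=\sum_n\hat V(n)e^{iny}e^{\phi(\psi(\xi+\e n)-\psi(\xi))/\e}.\]
Moreover $|\widetilde V|\le C\|V\|_{W,1}$, $|\partial_\phi\widetilde V|\le C\|V\|_{W,2}$ and $|\widetilde V-V(y)|\le C\phi\|V\|_{W,2}$.
\end{enumerate}
\end{lemma}

The proof is given in Appendix \ref{appA}.

\subsection{Estimates with data at both ends}

Unstable components must be estimated backwards in time. The first lemma does this with no loss, when the eigenvalues which change sides are simple. It follows the idea of Calder\'on's Carleman estimate \cite{Cal}.

\begin{lemma}\label{lemcarl}
Let $\Sigma\subset I\times\R$ be closed, $0<\ell_-<\ell_+$ and $\vartheta>0$. Assume that, for $(\rho,\xi)\in\Sigma$, the eigenvalues of $L(\rho,\xi)$ with real part in $[\ell_-,\ell_+]$ are simple. There are $\delta,C>0$ with the following property. Suppose that on $[0,T]$
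\[\e z_t=\big(L(\rho,\xi)+E(t)-\ell(t)\big)z+S,\]
where all the quantities except $\e$ and $T$ may depend on a parameter in a measure space, and
\[(\rho,\xi)\in\Sigma,\qquad|E|+(T+\e)|E_t|\le\delta,\qquad\ell_-\le\ell\le\ell_+,\qquad\ell_t\le-\vartheta/T .\]
Then, for the $L^2$ norm in the parameter and provided that the left-hand side is finite,
\[\sup_t\|z\|\le C\Big(\|z(0)\|+\|z(T)\|+\big(1+\sqrt{T/\e}\big)\sup_t\|S\|\Big).\]
\end{lemma}

The second lemma allows multiple eigenvalues and has a polynomial loss. It is a form of logarithmic convexity in the spirit of \cite{AN}. Put $\|u\|_-=\|(1-\partial_x^2)^{-1}u\|_\ul\le\|u\|_\ul$.

\begin{lemma}\label{lemconv}
There are $m,c,C>0$ with the following property. Let $\sigma\ge1$, $0\le b-a\le\sigma$ and $\ell\ge-1/4$. Let $\rho:[a,b]\times\R\to I$ have Lipschitz constant at most $c\sigma^{-m}$. Every bounded smooth solution of $u_t+vu_x=\LL_\rho u+S$ satisfies
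\[\sup_te^{-\ell t}\|u\|_\ul\le C\sigma^m\Big(e^{-\ell a}\|u(a)\|_\ul+e^{-\ell b}\|u(b)\|_-+\sup_te^{-\ell t}\|S\|_\ul\Big).\]
\end{lemma}

Both lemmas are proved in Appendix \ref{appB}.

\section{Necessity of analyticity}\label{secnecessity}

This section proves Theorem \ref{thm2}. Let $\rho^0>\rho^*$ be smooth and not analytic, let $f^0=F(\rho^0)$, and choose $I$ with the range of $\rho^0$ in its interior.

\subsection{Choice of the scale and of the weight}

Fix an even function $\psi$ with Lipschitz constant $1/\xi_1$, with $\psi'$ Lipschitz on $(0,\infty)$, such that
\[\psi=\xi/\xi_1\ \text{ on }[0,\xi_1],\qquad\psi=3/2\ \text{ on }[2\xi_1,6\xi_1],\qquad\psi=1\ \text{ on }[8\xi_1,\infty).\]
We take it concave on $[0,6\xi_1]$ and nonincreasing afterwards. Let $\bar\psi$ equal $\psi$ for $|\xi|\le6\xi_1$, and $3/2$ elsewhere. Both functions are subadditive. If one argument has modulus at most $\xi_1$, this follows from the Lipschitz bound. Otherwise the two values add up to at least $2$.

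\begin{lemma}\label{lemscale}
There are a constant $a_0>0$ and a sequence of triples $(\e,\Omega,k_*)$ such that
\[\e\to0,\qquad\e\Omega\to0,\qquad\Omega/|\log\e|\to\infty,\qquad\xi_1\le\e k_*\le2\xi_1,\]
and
\begin{equation}\label{contact}
|\hat\rho^0(k)|\le a_0k^{-8/3}e^{-\Omega\bar\psi(\e k)}\quad\text{for all }k\ge1,\quad\text{with equality at }k=k_* .
\end{equation}
\end{lemma}

\begin{proof}
Write $|\hat\rho^0(k)|=a_0k^{-8/3}e^{-\omega(k)}$, with $a_0$ such that $\omega\ge1$. Smoothness gives $\omega(k)/\log k\to\infty$. Non-analyticity gives a sequence of integers $K$ with $\omega(K)/K\to0$. For each of them, set $\e=\xi_1/K$ and
\[\Omega=\min_k\frac{\omega(k)}{\bar\psi(\e k)}\le\omega(K).\]
Let $k_*$ attain the minimum, so that \eqref{contact} holds.

If $\e k_*>2\xi_1$, decrease $\e$ to $2\xi_1/k_*$ and keep $\Omega$. If $\e k_*<\xi_1$, increase $\e$ to $\xi_1/k_*$ and keep $\e\Omega$. On $(0,\infty)$, $\bar\psi(\xi)$ is nondecreasing and $\bar\psi(\xi)/\xi$ is nonincreasing. Both changes therefore lower the function $\Omega\bar\psi(\e k)$, and they preserve its value at $k_*$.

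In all cases $\e\Omega\le\xi_1\omega(K)/K\to0$ and $1\le\omega(k_*)\le\frac32\Omega$. Hence $\e\to0$, $k_*\to\infty$ and $\Omega/\log k_*\to\infty$.
\end{proof}

All limits are now taken along this sequence. Fix $\nu>0$ small enough for \eqref{dissip} below to hold, and such that $\re\lambda\ge4\nu$ for $\xi_1/2\le|\xi|\le4\xi_1$ in Proposition \ref{propspec}(ii). Then fix $\xi_0\in(0,\xi_1/2)$ small enough for Step 2 below. Both constants depend only on $I$.

Put $T_*=20\e\Omega/(21\nu)$, so that $T_*\to0$. For $0<T\le T_*$ and $0\le t\le T$, set
\[\ell(t)=\nu\Big(1+\frac{T-t}{10T}\Big),\qquad\phi(t)=\int_t^T\ell(s)\,ds,\qquad W=e^{\phi(t)\psi(\e k)/\e},\qquad\overline W=e^{\phi(t)\bar\psi(\e k)/\e}.\]
Then $\phi(0)\le\e\Omega$, with equality when $T=T_*$. By \eqref{contact} and Lemma \ref{lemcalc}(ii),
\begin{equation}\label{data}
\|\rho^0\|_{\overline W(0),2}+\|f^0\|_{\overline W(0),2}\le C .
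\end{equation}

We write $f=f^\e$ and $\rho=\rho_f$, and we argue by contradiction. If \eqref{departure} fails, then $\rho-\rho^0\to0$ uniformly on the part of $[0,T_*+\sqrt\e]\times\T$ where the solution exists. \emph{We assume this until the end of the section.}

\begin{lemma}\label{lemdensity}
For small $\e$, the solution exists on $[0,T_*+\sqrt\e]$, and $|f-f^0|\to0$ uniformly there.
\end{lemma}

\begin{proof}
Use the variables $(t/\e,x/\e)$, in which $f^0_x=O(\e)$. Let $g=f-f^0$ and let $\eta$ be small. As long as $|g|\le\eta$,
\[g_t+vg_x=\LL_{\rho^0}g+O(\eta^2+\e),\qquad\rho_g=o(1).\]
Perform an energy estimate with the weight $e^{-\delta|x-x_0|}/f^0$, for a small fixed $\delta$. Proposition \ref{propspec}(i) gives $\|g\|_\ul\le C\eta^2+o(1)$.

Next, for every $A$, the modulus of $g_t+vg_x+g$ is at most $C|g(t,x)|+C\e$. Integrating along characteristics and using Minkowski's inequality, we get
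\[|g(t,x)|\le C\int_0^te^{-s}\Big(\int_{-1}^1|g(t-s,x-vs)|^2dv\Big)^{1/2}ds+C\e .\]
The square root is at most $C(1+s^{-1/2})\|g(t-s)\|_\ul$. Thus $|g|\le C\eta^2+o(1)<\eta$, and $|g|$ never reaches $\eta$.
\end{proof}

Let $h=f-F(\rho)$, which has zero mass and vanishes at $t=0$. Define
\[\NN=\int_0^1Q'(F(\rho)+sh)\,ds,\qquad\mathcal Pg=vg-\rho_{vg}F'(\rho).\]
Equation \eqref{planar} becomes
\begin{equation}\label{micmac}
\rho_t+\partial_x\big(\alpha(\rho)+\rho_{vh}\big)=0,\qquad h_t=\e^{-1}\NN h-\mathcal Pf_x .
\end{equation}
In place of $f_{xx}$ we use the unknown
\[G=f_{xx}-F''(\rho)\rho_x^2=F'(\rho)\rho_{xx}+h_{xx}.\]
Since $\LL_\rho F'(\rho)=0$, it satisfies
\begin{equation}\label{eqG}
\begin{aligned}
&G_t+vG_x=\e^{-1}\LL_\rho G+\mathcal R,\\
&\mathcal R=\e^{-1}\big((\NN-\LL_\rho)h_{xx}+2\NN_xh_x+\NN_{xx}h\big)-(\partial_t+v\partial_x)\big(F''(\rho)\rho_x^2\big).
\end{aligned}
\end{equation}

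Let $\chi^\sharp$ be a cut-off equal to $0$ for $|\xi|\le\xi_0/4$ and to $1$ for $|\xi|\ge\xi_0/2$. Since the datum is smooth, $\chi^\sharp G(0)$ is smaller than any power of $\e$. We define $\tau>0$ as the largest time in $[0,T_*]$ such that $\|\chi^\sharp G\|\le1$ on $[0,\tau]$.

\subsection{Propagation of the weighted norm}

\begin{proposition}\label{propweight}
There is $B$ such that, for small $\e$ and every $T\le\tau$, $\ \sup_{t\le T}\|f(t)\|_{W(t),2}\le B$.
\end{proposition}

\begin{proof}
For fixed $\e$ the weights are bounded. The left-hand side is therefore continuous in $T$, and tends to the $H^2$ norm of $f^0$ as $T\to0$. It suffices to assume the bound $B$ and to improve it to $C+o(1)$, with $C$ independent of $B$.

In this proof, $C$ and $c$ do not depend on $B$, whereas $O(\cdot)$ and $o(1)$ may. All estimates are uniform in $t\le T\le\tau$, and we recall that $T,\phi=o(1)$. By Lemma \ref{lemcalc}(ii), the coefficients in \eqref{micmac}, and $\LL_\rho$, are $O(1)$ in $\|\cdot\|_{W,2}$.

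\medskip
\noindent\textbf{Step 1. Lower order terms.}
By Lemmas \ref{lemcalc}(i) and \ref{lemdensity}, $\NN^W=\LL_{\rho^0}+o(1)$ in operator norm. Let $\langle\cdot,\cdot\rangle_\circ$ be the inner product of $L^2(dx\,dA/f^0)$. If $\nu$ is small, Proposition \ref{propspec}(i) gives, for $w$ of zero mass,
\begin{equation}\label{dissip}
\re\big\langle(\NN^W-\ell\psi(\e D))w,w\big\rangle_\circ\le-c\|w\|^2 .
\end{equation}
Note that $\e\partial_tW=-\ell\psi(\e D)W$. We apply \eqref{dissip} in the equation for $Wh$, and then in that for $Wh_x$, whose extra source $\e^{-1}\NN_xh$ is by then known to be $O(1)$. This gives the first of the bounds
\[\|h\|_{W,1}=O(\e),\qquad\|f_t\|_{W,1}=O(1),\qquad\|\mathcal R\|_{W,0}=O(1).\]
The other two follow from \eqref{micmac} and \eqref{eqG}, since $\NN-\LL_\rho$ contains a factor $h$. As $W$ decreases in time, integration from $t=0$ yields
\begin{equation}\label{lower}
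\|f\|_{W,1}+\|F''(\rho)\rho_x^2\|_{W,0}\le C+o(1).
\end{equation}
It remains to bound $WG$, or equivalently $Wf_{xx}$, in each range of frequencies.

\medskip
\noindent\textbf{Step 2. The range $|\e k|\le\xi_0$.}
Let $\chi$ equal $1$ on this range and vanish for $|\xi|\ge2\xi_0$. Put $p=W\chi\rho_{xx}$, $w=W\chi h_{xx}$ and $a=\alpha'(\rho)$. Differentiate \eqref{micmac} twice. By Step 1 and the commutator bounds of Lemma \ref{lemcalc}(i), we have in $L^2$
\begin{align*}
p_t&=-\frac\ell{\xi_1}|D|p-\partial_x(a^Wp)-\partial_x\rho_{vw}+O(1),\\
w_t&=\e^{-1}\big(\NN^W-\ell\psi(\e D)\big)w-(\mathcal PF')^Wp_x-\mathcal P^Ww_x+O(1).
\end{align*}
Since $a$ is real, the self-adjoint part of $\partial_xa^W$ has the Fourier kernel
\[\frac i2\,\hat a(n)\Big(k\frac{W(k)}{W(m)}-m\frac{W(m)}{W(k)}\Big),\qquad n=k-m .\]
As in \cite{LO}, we use $|\log(W(k)/W(m))|\le\log W(n)\le C\phi|n|$ to bound its modulus by
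\[C|n|W(n)|\hat a(n)|\big(1+\phi|k|^{1/2}|m|^{1/2}\big).\]
Consequently
\[\frac12\frac d{dt}\big(\|p\|^2+\|w\|_\circ^2\big)\le-\Big(\frac\nu{\xi_1}-o(1)\Big)\big\||D|^{1/2}p\big\|^2-\frac c\e\|w\|^2+C_0\big(\|p_x\|+\|w_x\|\big)\|w\|+O(1),\]
where $c$ and $C_0$ depend only on $I$. Now $\|w_x\|\le2\xi_0\|w\|/\e$ and $\|p_x\|^2\le2\xi_0\||D|^{1/2}p\|^2/\e$. For small $\xi_0$, the right-hand side is therefore bounded above by $O(1)$. Hence $\|p\|+\|w\|\le C+o(1)$, and $\|W\chi G\|\le C+o(1)$.

\medskip
\noindent\textbf{Step 3. The ranges $\xi_0\le|\e k|\le8\xi_1$ and $|\e k|\ge\Xi+2$.}
Let $\chi$ equal $1$ on these ranges, with support in $\{\xi_0/2\le|\xi|\le9\xi_1\}\cup\{|\xi|\ge\Xi+1\}$. By \eqref{eqG}, $u=W\chi G$ satisfies
\[\e u_t=\big(\LL_\rho^W-iv\e D-\ell\psi(\e D)\big)u+O(\e).\]
By Lemma \ref{lemcalc}(iii) and Step 1, $z=\TT u$ then solves
\begin{equation}\label{eqz}
\e z_t=\big(L(\rho^0(y),\xi)+E-\ell(t)\psi(\xi)\big)z+S,
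\end{equation}
where $E=\widetilde{\LL_\rho}-\LL_{\rho^0(y)}$ and
\[|E|=o(1),\qquad|E_t|=O(1),\qquad\|S\|=O(\sqrt\e\|z\|+\e).\]
On the support of $z$, $\psi(\xi)$ is bounded below, and all eigenvalues with positive real part are simple by Proposition \ref{propspec}(ii) and (iii). We have $\|z(0)\|\le C$ by \eqref{data}. Since $W(T)=1$, we also have $\|z(T)\|\le\|\chi^\sharp G(T)\|\le1$. Lemma \ref{lemcarl} gives
\[\|W\chi G\|\le C+O(\sqrt\e+\sqrt T)=C+o(1).\]

\medskip
\noindent\textbf{Step 4. The range $8\xi_1\le|\e k|\le\Xi+2$.}
Multiple eigenvalues may occur here. We avoid them by using, locally in $x$, a slightly larger weight. The drop of $\psi$ from $3/2$ to $1$ leaves room for this.

Let $\chi$ vanish for $|\xi|\le3\xi_1$ and equal $1$ for $|\xi|\ge4\xi_1$. Put $u=\chi f$ and $\gamma=e^{-\phi(t)/\e}$. On the present range $W=1/\gamma$, so it suffices to prove
\begin{equation}\label{goal}
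\|u\|\le(C+o(1))\,\e^2\gamma .
\end{equation}
We already know that $\|u\|=O(\e^2\gamma)$ and $\|u\|_{W,1}=O(\e)$. Let $V=\int_0^1Q'(f-su)\,ds$, so that
\[\e(u_t+vu_x)=Vu+S,\qquad S=\chi Q(f)-Vu=\chi Q(f-u)-(1-\chi)(Vu).\]
We have $V=\LL_{\rho^0}+o(1)$, $|V_t|=O(1)$ and $\|V\|_{W,2}=O(1)$. In particular
\begin{equation}\label{tailV}
\sum_{|\e n|\ge2\xi_1}|\hat V(n)|=O(\e\gamma).
\end{equation}
We estimate $S$ in two ways.

First, $W=\overline W$ on the spectrum of $f-u$. Lemma \ref{lemcalc}(ii), applied with $\overline W$, gives $\|\chi Q(f-u)\|=O(\e^2\gamma^{3/2})$. The part of $u$ with $|\e k|\le6\xi_1$ has this size as well. The rest of $u$ contributes to $(1-\chi)(Vu)$ only through the modes in \eqref{tailV}. Thus $\|S\|=O(\e^2\gamma^{3/2})$.

Second, we have
\[S_x=[\chi,Q'(f)]f_x+(Q'(f)-V)u_x-V_xu,\]
and $Q'(f)-V$ contains a factor $u$. Lemma \ref{lemcalc}(i) gives $\|S_x\|_{W,1}=O(\e)$. So the part of $S$ with $|\e k|\ge\xi_1$ is $O(\e^3\gamma)$. The remaining part comes from $Vu$ and involves only the modes in \eqref{tailV}. Thus $\|S\|=O(\e^3\gamma)$.

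The geometric mean of the two bounds is
\begin{equation}\label{source}
\|S\|=O(\e^{5/2}\gamma^{5/4}).
\end{equation}

Fix $x_0\in\T$ and put $\bar\rho=\rho^0(x_0)$. Proposition \ref{propspec}(iv) provides, for $\bar\rho$, a segment $[\ell_-,\ell_+]\subset(\frac{11}{10}\nu,\frac54\nu)$. Let $\ell_1$ decrease linearly from $\ell_+$ to $\ell_-$ on $[0,T]$, and let $\phi_1(t)=\int_t^T\ell_1$. Then $\phi\le\phi_1\le\frac54\phi$. Let $\delta$ be given by Lemma \ref{lemcarl} for $\Sigma=\{\bar\rho\}\times\R$.

Choose smooth functions $\beta_1,\beta_2,\beta_3:\T\to[0,1]$, supported where $|\LL_{\rho^0}-\LL_{\bar\rho}|\le\delta/2$. We require $\beta_1=1$ near $x_0$ and $\beta_{j+1}=1$ on the support of $\beta_j$. Set
\[Z=\beta_2\exp\Big(\frac{\phi_1(t)-2\nu T(1-\beta_1(x))}\e\Big)u .\]
The exponential is at most $\gamma^{-5/4}$ everywhere, and at most $1$ where $\beta_2'\ne0$. By \eqref{source},
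\[\e(Z_t+vZ_x)=\big(\LL_{\bar\rho}+\beta_3(V-\LL_{\bar\rho})+2\nu T\beta_1'v-\ell_1\big)Z+O(\e^{5/2}).\]
Apply $\TT$, using Lemma \ref{lemcalc}(iii) with $\phi=0$, and then Lemma \ref{lemcarl}. We obtain
\[\sup_t\|Z\|\le C\big(\|Z(0)\|+\|Z(T)\|\big)+o(1)\big(\e^2+\sup_t\|Z\|\big).\]
Here $\|Z(0)\|\le C\e^2$, because \eqref{data} holds with the larger weight $\overline W$. Also $\|Z(T)\|\le\|u(T)\|\le C\e^2$, by the definition of $\tau$ and \eqref{lower}. This proves \eqref{goal} on a neighbourhood of $x_0$ which depends neither on $\e$ nor on $B$. Finitely many such neighbourhoods cover $\T$.
\end{proof}

\subsection{Excitation of the unstable mode}

We now use the equality case in \eqref{contact}.

\begin{proposition}\label{propexcite}
For small $\e$ we have $\tau<T_*$, and therefore $\|\chi^\sharp G(\tau)\|=1$.
\end{proposition}

\begin{proof}
Suppose that $\tau=T_*$ along a subsequence, and take $T=T_*$. Let $\chi$ equal $1$ for $\xi_1\le|\xi|\le2\xi_1$, with support in $\frac34\xi_1\le|\xi|\le3\xi_1$. As in \eqref{eqz}, $z=\TT W\chi G$ solves
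\[\e z_t=\big(L(\rho^0(y),\xi)-\ell\psi(\xi)\big)z+S,\qquad\|S\|\le o(1)\|z\|+O(\e),\]
where $Ez$ has been included in $S$. Let $\Pi=\Pi(\rho^0(y),\xi)$. On the support of $z$ we have $\re\lambda-\ell\psi\ge2\nu$. Hence
\begin{align*}
\|\Pi z(t)\|&\le Ce^{-2\nu(T-t)/\e}+\frac C\e\int_t^Te^{-2\nu(s-t)/\e}\|S(s)\|\,ds,\\
\|(1-\Pi)z(t)\|&\le C\|z(0)\|+\frac C\e\int_0^te^{-c(t-s)/\e}\|S(s)\|\,ds .
\end{align*}
Put $X=\sup_te^{-\nu t/\e}\|z(t)\|$. Since $\Omega/|\log\e|\to\infty$, we have $e^{-\nu T/\e}\le\e$. The two inequalities give $X\le C\|z(0)\|+o(1)X+O(\e)$. The first one, at $t=0$, then gives
\[\|\Pi z(0)\|\le o(1)\|z(0)\|+O(\e).\]

Let $p=W(0)\chi\rho^0_{xx}$. Since $G(0)=F'(\rho^0)\rho^0_{xx}$, Lemma \ref{lemcalc} shows that
\[\|z(0)-F'(\rho^0(y))\TT p\|\le o(1)\|p\|+O(\e).\]
As $|\Pi F'|\ge c$, we conclude that $\|p\|=O(\e)$. But \eqref{contact} gives
\[\|p\|\ge|\hat p(k_*)|=a_0k_*^{-2/3}\ge c\,\e^{2/3},\]
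which is a contradiction.
\end{proof}

\subsection{Growth to order one and conclusion}

At time $\tau$ the high frequencies of $f$ have size $\e^2$, and they have been growing exponentially. We show that this growth cannot stop while they are small.

We pass to the variables $(t/\e,x/\e)$ and keep the same letters. Equations \eqref{micmac} and \eqref{eqG} now hold with $\e=1$, and $G$ is multiplied by $\e^2$. Put
\[t_1=\tau/\e,\qquad t_2=t_1+\e^{-1/2},\qquad\mathsf L=|\log\e|,\qquad u=\chi^\sharp(D)G,\]
\[N(t)=\max\Big(\e^2,\ \sup_{s\le t}\|G(s)\|_\ul\Big).\]
Use Proposition \ref{propweight} with $T=\tau$, and Proposition \ref{propexcite}. Passing from the normalised $L^2$ norm to $\|\cdot\|_\ul$ costs at most a factor $C\e^{-1/2}$. With $\mu=\nu\xi_0/(4\xi_1)$, we get
\begin{equation}\label{start}
N(t_1)\le C\e^{3/2},\qquad\|u(t_1)\|_\ul\ge c\e^2,\qquad\|u(t)\|_\ul\le C\e^{3/2}e^{-\mu(t_1-t)}\quad(t\le t_1).
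\end{equation}

\begin{lemma}\label{lemN}
We have $N(t_2)\to0$. Moreover, on $[0,t_2]$,
\begin{equation}\label{tame}
|\rho_t|+|\rho_x|\le CN^{1/2},\qquad\|\mathcal R\|_\ul\le CN^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{tame} as long as $N\le1$. The pair $U=(\rho,h)$ is bounded, and $|U_{xx}|\le C|G|$ because $\rho_{xx}$ is the mass of $G$. Taylor's formula gives
\begin{equation}\label{landau}
\sup|U_x|\le2l^{-1}\sup|U|+2l\|U_{xx}\|_\ul\qquad(l\ge1).
\end{equation}
Hence $|U_x|+|\rho_t|\le CN^{1/2}$. At each $x$, the equation for $h$ in \eqref{micmac} is dissipative, by Proposition \ref{propspec}(i) and Lemma \ref{lemdensity}. It gives $|h|\le CN^{1/2}$ and, after one differentiation, $\|h_x\|_\ul\le CN$. Moreover $|\NN_{xx}|+|\rho_{xt}|\le C(|U_{xx}|+|U_x|^2)$. Each term of $\mathcal R$ is thus $O(N^{3/2})$ in $\|\cdot\|_\ul$.

Now fix $\sigma$ such that $C\sigma^me^{-\sigma/4}\le1/4$, with the constants of Lemma \ref{lemconv}. Let $\eta>0$ be small, depending on $\sigma$. Suppose that $N$ first reaches $\eta$ at a time $b\le t_2$. We apply Lemma \ref{lemconv} to $G$ on $[\max(0,b-\sigma),b]$ with $\ell=-1/4$. Since $N(0)\le C\e^2$,
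\[\eta=\|G(b)\|_\ul\le\eta/4+C\sigma^m\big(\e^2+\|G(b)\|_-+\eta^{3/2}\big).\]
But $\|G\|_-\le2\sup|f-f^0|+C\e^2+C\sup|\rho_x|^2$. This tends to $0$, by Lemma \ref{lemdensity} and by \eqref{landau} applied to $\rho-\rho^0$. For small $\e$, the level $\eta$ is therefore never reached.
\end{proof}

\begin{lemma}\label{lemgrowth}
Let $t'=t_1+20\mathsf L/\mu$. For small $\e$, we have $N(t')\ge\e^{7/5}$.
\end{lemma}

\begin{proof}
Suppose not. The operator $1-\chi^\sharp(D)$ is the convolution with a Schwartz function. By \eqref{tame}, $u$ solves $u_t+vu_x=\LL_\rho u+S$ on $[0,t']$, with
\[S=\chi^\sharp(D)\mathcal R+[\chi^\sharp(D),\LL_\rho]G,\qquad\|S\|_\ul\le CN^{3/2}\le C\e^{21/10}.\]
Let $a=\max(0,t_1-\mathsf L/\mu)$. Then $\|u(a)\|_\ul\le C\e^{5/2}$, by \eqref{start} if $a>0$ and by the smoothness of the datum if $a=0$. Lemma \ref{lemconv} on $[a,t']$, with $\ell=\mu/20$, gives
\[c\e^2\le\|u(t_1)\|_\ul\le C\mathsf L^m\big(\e^{5/2-1/20}+\e^{7/5+1}+\e^{21/10-1/20}\big).\]
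All three exponents exceed $2$, which is impossible.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm2})]
Theorem \ref{thm1} shows that (1) implies (2). Indeed the limit lies in $H_0\cap\mathscr E$, so $\Lambda=I_3$ by continuity. Clearly (2) implies (3). A uniform limit of the densities is continuous and equals $\rho^0$ at $t=0$, so (3) excludes \eqref{departure}. It remains to prove \eqref{departure} for non-analytic $\rho^0$, that is, to contradict the standing assumption of this section.

For $t_1-2\mathsf L\le t\le t_2$, put
\[Y(t)=-\log N(\max(t,t_1)),\qquad\Psi(t)=Y(t)+\sqrt{Y(t)}+\vartheta(t-t_1),\qquad\vartheta=\min\Big(\frac\mu{800},\frac1{100}\Big).\]
We have $Y\le2\mathsf L$, and $\min Y\to\infty$ by Lemma \ref{lemN}. By \eqref{start} and Lemma \ref{lemgrowth}, $\Psi(t')\le\Psi(t_1)-\mathsf L/20$. For $t\le t_1$, on the other hand, $\Psi(t)\ge\Psi(t_1)-\mathsf L/50$. So $\Psi$ attains its minimum at some $t_*>t_1$, and $\vartheta(t_*-t_1)\le\Psi(t_1)\le3\mathsf L$.

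Let $\sigma=Y(t_*)$. Then $\sigma\to\infty$, and both times $t_*\pm\sigma$ lie in the domain of $\Psi$. The inverse of $y\mapsto y+\sqrt y$ is $z\mapsto z-\sqrt z+O(1)$. The minimality of $\Psi(t_*)$ therefore gives
\[Y(t_*\pm\sigma)\ge(1\mp\vartheta)\sigma+\big(1-\sqrt{1\mp\vartheta}\big)\sqrt\sigma-C .\]
Since $\sqrt{1-\vartheta}+\sqrt{1+\vartheta}<2$, for small $\e$ we obtain
\begin{equation}\label{bend}
Y(t_*-\sigma)+Y(t_*+\sigma)\ge2\sigma+c\sqrt\sigma,\qquad N(t_*+\sigma)\le e^{-\sigma/2}.
\end{equation}

Let $a=\max(t_1,t_*-\sigma)$ and $b=t_*+\sigma$, and define $\ell\ge0$ by $e^{2\ell\sigma}=N(b)/N(a)$. By \eqref{tame} and \eqref{bend}, the Lipschitz constant of $\rho$ on $[a,b]$ is at most $Ce^{-\sigma/4}$. So Lemma \ref{lemconv} applies to $G$ on this interval. Since $\ell\ge0$, the quantity $X=\sup_{[a,b]}e^{-\ell t}N(t)$ satisfies
\[X\le e^{-\ell a}N(a)+\sup_{[a,b]}e^{-\ell t}\|G\|_\ul\le C\sigma^m\big(e^{-\ell a}N(a)+e^{-\ell b}N(b)+e^{-\sigma/4}X\big).\]
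The last term is absorbed by the left-hand side. Evaluating at $t_*$ gives $N(t_*)\le C\sigma^m\sqrt{N(a)N(b)}$, that is,
\[Y(t_*-\sigma)+Y(t_*+\sigma)\le2\sigma+C\log\sigma .\]
This contradicts \eqref{bend} for large $\sigma$.
\end{proof}

\begin{rem}[The Vicsek--BGK equation]
Theorem \ref{thm2} also holds for the model of \cite{MSW}, where $M_J$ is proportional to $e^{J\cdot\omega}$ on $\mathbb S^{n-1}$, for $n\ge3$ and $\rho^0>n$. Take for $H_0$ the functions of $v=\omega_1$. The proofs in $H_0$ use the model only through the form of $Q$, the bounded density of $v$, and Proposition \ref{propspec}.

To check the latter, let $c_1$ be the mean of $v$. Then $R=\alpha/c_1$ satisfies $R(0)=n$ and $R'>0$ for $\alpha>0$ \cite{DFL}. The identity $c_1'=1-c_1^2-(n-1)/R$ gives
\[q'=-\frac{1+c_1}{c_1}\Big(q-\frac{n-c_1}{1+c_1}\Big).\]
So $\alpha'>1$, as in Lemma \ref{lemkappa}. The operator $\KK$ has rank two, with eigenvalues $1$ and $Rc_1'\in(0,1)$, and the proof of Proposition \ref{propspec} applies with $v_2=0$.
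\end{rem}

\section{Conclusion}

We have justified the macroscopic limit of \cite{DDFM} in the ordered phase for analytic data, and identified the limit as a SOHB system without pressure. For planar flocks, analyticity is exactly the condition under which the density converges uniformly. The cause is that macroscopic density waves outrun the agents at every density.

Several questions remain open. The necessity statement is proved only for planar flocks, and for general data one may expect a condition which depends on the direction. Theorem \ref{thm2} concerns uniform convergence and does not identify the weak limits of non-analytic flocks, which may involve travelling bands at the kinetic scale. Finally, we have treated neither the disordered phase nor the interface between the two phases.

\appendix

\section{Weighted norms: proof of Lemma \ref{lemcalc}}\label{appA}

We have $W(m+n)\le W(m)W(n)$ and $W(n)\le e^{C\phi|n|}$. The norm $\|u\|_*=\sum_kW(k)|\hat u(k)|$ is therefore submultiplicative, and $\|u\|_*\le C\|u\|_{W,1}$.

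(i) All the bounds follow from Young's convolution inequality, together with
\[\Big|\frac{W(m+n)}{W(m)}-1\Big|\le C\phi|n|W(n),\qquad|\chi(\e m+\e n)-\chi(\e m)|\le C\min(1,\e|n|).\]
If $\chi$ has compact support, the last difference vanishes unless $|m|+|m+n|\le C/\e+|n|$. Its product with $|m|+|m+n|$ is then at most $C|n|$.

(ii) Choose $\delta$ such that the Taylor coefficients of $\Psi$ satisfy $|\Psi_j|\le C\delta^{-|j|}$ on the $\delta$-neighbourhood of the compact set. Split $u=u_1+u_2$ at a frequency depending only on $B$, so that the high part satisfies $\|u_2\|_*\le\delta/2$. The trigonometric polynomial $u_1$ stays in the $\delta$-neighbourhood on a complex strip whose width depends only on $B$. For small $\phi$, this gives $\|\Psi_j(u_1)\|_*\le C(B)\delta^{-|j|}$. Summing the series $\Psi(u)=\sum_j\Psi_j(u_1)u_2^j$ bounds $\|\Psi(u)\|_*$. The same holds for $\Psi'$ and $\Psi''$, and the chain rule gives the claim.

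(iii) The first bound holds because $|\e m-\xi|\le\sqrt\e$ in the sum defining $\TT$. Put $d_n(\xi)=\phi(\psi(\xi+\e n)-\psi(\xi))/\e$. Then $e^{|d_n|}\le W(n)$ and $|d_n|\le C\phi|n|$, which gives the three pointwise bounds on $\widetilde V$.

If $|\xi|$ is bounded below, then $|d_n'(\xi)|\le C|n|$. Indeed, we use the Lipschitz bound on $\psi'$ when $|\e n|\le|\xi|/2$, and the boundedness of $\psi'$ otherwise. The mode $n$ of $V$ contributes to $\TT V^Wu-\widetilde V\TT u$ the term
\[e^{iny}\hat V(n)\sum_m\e^{-1/4}\Big[\varphi\Big(\frac{\e m+\e n-\xi}{\sqrt\e}\Big)e^{d_n(\e m)}-\varphi\Big(\frac{\e m-\xi}{\sqrt\e}\Big)e^{d_n(\xi)}\Big]\hat u(m)e^{imy}.\]
For each $m$ in the spectrum of $u$, $\e^{-1/4}$ times the bracket has norm at most $C\sqrt\e|n|W(n)$ in $L^2(d\xi)$. We conclude by Parseval's identity in $y$ and summation over $n$. \qed

\section{Proofs of the estimates with data at both ends}\label{appB}

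\begin{proof}[Proof (of Lemma \ref{lemcarl})]
For each value of the parameter, we prove
\begin{equation}\label{kernel}
|z(t)|\le C\big(|z(0)|+|z(T)|\big)+\frac C\e\int_0^T\Gamma(t-s)\big(|S|+\e|E_t||z|\big)(s)\,ds,
\end{equation}
where $\Gamma(t)=e^{-c|t|/\e}+e^{-\vartheta t^2/(4\e T)}$. This suffices. Indeed, we take the $L^2$ norm by Minkowski's inequality, use $\int\Gamma\le C(\e+\sqrt{\e T})$, and absorb the term containing $E_t$ for small $\delta$.

For $|\xi|\ge\Xi$, \eqref{kernel} follows from Proposition \ref{propspec}(iii), Duhamel's formula and Gronwall's lemma. The rest of $\Sigma$ is compact, and small changes of $(\rho,\xi)$ can be included in $E$. So we may fix $L=L(\rho,\xi)$.

The spectrum of $L$ consists of a compact part in $\re\lambda<\ell_-$, a compact part in $\re\lambda>\ell_+$, and finitely many simple eigenvalues. For small $E$, the corresponding Riesz projections $\Pi_j$ of $L+E$, and its simple eigenvalues $\lambda_j$, are holomorphic in $E$. Each $z_j=\Pi_j(E(t))z$ solves the original equation with the source $\Pi_jS+\e(\partial_t\Pi_j)z$.

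For the first two parts, $z_j-\Pi_j(0)z_j=O(\delta)|z_j|$. Up to an error $O(\delta)|z_j|$, we may therefore replace $L$ by any fixed operator which agrees with it on the range of $\Pi_j(0)$. We choose one whose whole spectrum lies on the relevant side of $[\ell_-,\ell_+]$. We then integrate forwards for the first part and backwards for the second. This gives the first term of $\Gamma$.

For a simple eigenvalue, $(L+E)z_j=\lambda_jz_j$. The function $b=\re\lambda_j-\ell$ satisfies $b_t\ge\vartheta/(2T)$ if $\delta$ is small. If $b(t)\le0$, then $\int_s^tb\le-\vartheta(t-s)^2/(4T)$ for $s\le t$, and we integrate from $0$. If $b(t)>0$, we integrate from $T$ in the same way. This gives the second term of $\Gamma$.
\end{proof}

\begin{proof}[Proof (of Lemma \ref{lemconv})]
Suppose first that $\rho$ is constant and that $u$ is square integrable, and take the Fourier transform of $e^{-\ell t}u$. For $|\xi|\ge\Xi$, we integrate forwards, using Proposition \ref{propspec}(iii).

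Near each point of $I\times[-\Xi,\Xi]$, split the spectrum of $L$ along a vertical line in $-1<\re\lambda<-1/2$ which meets no eigenvalue. The left part is integrated forwards. By compactness, the projections are uniformly bounded and the right part has dimension at most some $d\ge1$. Put it in triangular form in an orthonormal basis. Solve the scalar equations in turn, forwards if the diagonal entry has real part at most $\ell$, and backwards otherwise. Each equation costs a factor $C\sigma$. The value at time $b$ is used only for $|\xi|\le\Xi$. Hence
\[\sup_te^{-\ell t}\|u\|_{L^2}\le C\sigma^d\Big(e^{-\ell a}\|u(a)\|_{L^2}+e^{-\ell b}\|u(b)\|_{H^{-2}}+\sup_te^{-\ell t}\|S\|_{L^2}\Big).\]

In the general case, let $l=C_1\sigma^d$ and $X=\sup_{t,x_0}e^{-\ell t}\|u(t)\|_{L^2(x_0-l,x_0+l)}$. Let $\beta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$. Apply the last inequality to $\beta((x-x_0)/l)u$, with $\rho$ frozen at $(a,x_0)$. The additional source contributes at most
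\[C\sigma^d\big(l^{-1}+l\,\mathrm{Lip}\,\rho\big)X .\]
This is at most $X/2$ if $C_1$ is large and $\mathrm{Lip}\,\rho\le c\sigma^{-2d}$. The three other norms are at most $C\sqrt l$ times $\|u(a)\|_\ul$, $\|u(b)\|_-$ and $\|S\|_\ul$ respectively. The lemma follows with $m=2d$.
\end{proof}

\end{document}
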